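\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\te}{\theta}
\newcommand{\pa}{\partial}
\newcommand{\wi}{\widetilde}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\rai}{r_{\mathrm{int}}}
\newcommand{\rao}{r_{\mathrm{out}}}
\newcommand{\ci}{c_{\mathrm{int}}}

\begin{document}

\title[Infinite lifetime of the stochastic renormalized curvature flow]
{A short proof of infinite lifetime for the stochastic renormalized curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

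\begin{abstract}
Arnaudon, Coulibaly-Pasquier and Miclo proved that the stochastic renormalized curvature flow (SRCF) has infinite lifetime when it starts from a strictly convex planar curve with $n\ge7$ axes of symmetry. We give a short proof based on one observation: if the curve is invariant by a rotation of order $n\ge5$, then the Dirichlet energy of its curvature is a supermartingale. To see it, we expand a square and apply Wirtinger's inequality. Reflections play no role, and a few additional lines extend the theorem to $n=3$ and $n=4$. We also include a brief proof of the corresponding theorem for the deterministic flow.

\noindent MSC2020 primary: 60H15, secondary: 53E10, 35K93.
\end{abstract}

\maketitle

\section{Introduction}

Under the curvature flow, a convex closed curve of the plane stays smooth until it shrinks to a round point. This is the theorem of Gage and Hamilton \cite{GH}, which Grayson \cite{Gr} extended to all simple closed curves. When a Brownian noise is added to the normal displacement, regularity is less clear: an inward fluctuation lowers all the radii of curvature by the same amount, and might create a corner.

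\subsection{Motivations and main results}

The \textbf{stochastic renormalized curvature flow} (SRCF) is the evolution
\begin{equation}\label{srcf}
d_tC(t,u)=\Big([2h_t-\rho_t(u)]\,dt+\sqrt2\,dB_t\Big)\,\nu_t(u),
\qquad u\in\TT:=\RR/(2\pi\mathbb Z).
\end{equation}
Here $\rho_t$ and $\nu_t$ are the curvature and the outer unit normal of the curve $C_t=C(t,\cdot)$, the number $h_t=\sigma_t/\lambda_t$ is the ratio of its perimeter to the area it encloses, and $B$ is a standard real Brownian motion. This flow is a set-valued dual of planar Brownian motion, and leads to an extension of Pitman's theorem, see \cite{CM,ACM2}.

Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM} proved that its lifetime is infinite when $C_0$ is strictly convex, of class $\cC^{4+\alpha}$, and has $n\ge7$ axes of symmetry. Our purpose is to give a simpler proof. View the curvature as a function of the tangent angle $\te$ and set
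\[
F_t:=\int_\TT(\pa_\te\rho_t)^2\,d\te .
\]
We will show that the drift of $F$ is nonpositive as soon as $C_0$ is invariant by the rotation of angle $2\pi/n$, with $n\ge5$ (Proposition~\ref{super}). So $F$ is bounded. This gives at once the H\"older bound on the curvature that is needed to continue the flow (Theorem~\ref{main}).

Section~\ref{S2} contains the routine short time theory, and the theorem of \cite{ACM} is proved in Sections~\ref{S31} and~\ref{S32}. The rest is independent of that proof: Section~\ref{S33} adds the new cases $n=3,4$, and Section~\ref{S4} treats the flow without noise. We make no claim about the SRCF for $n\le2$.

\subsection{Parametrization of convex curves and notations}

As in \cite{ACM}, a simple closed curve is called strictly convex when its curvature is positive. We orient curves counterclockwise and put $T(\te):=(\cos\te,\sin\te)$ and $\nu(\te):=(\sin\te,-\cos\te)$. A prime stands for $\pa_\te$, and $\int$ without bounds for $\int_\TT d\te$.

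Strictly convex $\cC^2$ curves are in bijection with the functions $p\in\cC^2(\TT)$ such that $p+p''>0$, their support functions. The point of the curve with tangent $T(\te)$ is $X=p\nu+p'T$, and
\[
X'=\frac T\rho,\qquad \frac1\rho=p+p'',\qquad
\sigma=\int p=\int\frac1\rho,\qquad \lambda=\frac12\int\frac p\rho .
\]
If the origin is placed inside the curve, then $0<p\le\sigma$, and $2\lambda/\sigma$ is the mean of $1/\rho$ for the weight $p$. Hence every strictly convex curve satisfies
\begin{equation}\label{hrho}
2\min\rho\le h\le2\max\rho .
\end{equation}
We will use Wirtinger's inequality in the following form: if $g\in\cC^1(\TT)$ is $2\pi/n$-periodic and vanishes somewhere, then
\begin{equation}\label{wirt}
\int g^2\le\frac4{n^2}\int(g')^2 .
\end{equation}
Indeed, $\TT$ splits into $n$ intervals of length $2\pi/n$, at the ends of which $g$ vanishes.

\subsection{Earlier approaches}

The only previous proof that we know is that of \cite{ACM}. It bounds the drift of $F$ by a multiple of $\int\rho^4$, which uses up the dissipative term $\int\rho^2(\rho'')^2$. A second It\^o computation, where the condition $n\ge7$ appears, controls $\int\rho^4$. The curvature is then bounded with the help of an entropy estimate and of an argument from \cite{GH}. What is new here is Lemma~\ref{key}: the dissipative term absorbs the growth of $F$. As a result $\int\rho^4$ and Gage's inequality are not needed, and neither is the entropy when $n\ge5$.

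Several ingredients are taken from \cite{ACM} and proved again below: the inequalities \eqref{hrho}, Lemmas~\ref{lemh} and~\ref{lemF}, the idea of exploiting symmetry through \eqref{wirt}, and the entropy computation of Section~\ref{S33}. Funaki \cite{Fu} had used the tangent angle to study stochastic curvature flows locally in time. Subtracting the noise so as to solve the equation path by path is the Doss--Sussmann method, applied to such flows in \cite{DLN,CM}. The curvature bound of Section~\ref{S4} is Tso's method \cite{Tso}, in the form used for non-local flows by Tsai and Wang \cite{TW}.

\section{The SRCF in terms of the support function}\label{S2}

\begin{hypo}\label{hyp}
The initial curve $C_0$ is simple, closed, strictly convex and of class $\cC^{4+\alpha}$, for some $\alpha>0$.
\end{hypo}

Its support function $p_0$ is then of class $\cC^{4+\beta}$, where $\beta:=\min(\alpha,1/2)$.

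\subsection{Short time existence and continuation}

Let $b$ be a locally $\beta/2$-H\"older function on $\RR_+$ with $b_0=0$; almost every path of $\sqrt2B$ is such a function. Consider the equation
\begin{equation}\label{eqp}
p_t=p_0+\int_0^tV(p_s)\,ds+b_t,\qquad\text{where } V(p):=2h-\rho .
\end{equation}
A solution is required to have $p,p',p''$ continuous in $(t,\te)$, and $p+p''>0$.

We only need the linear Schauder theorem \cite[Chapter IV, Theorem 5.1]{LSU}. For $\delta\le1$, let $H:=\cC^{\beta/2,\beta}$ and $E:=\cC^{1+\beta/2,2+\beta}$ be the parabolic H\"older spaces on $[0,\delta]\times\TT$. If $a,g\in H$, with $a\ge1/K$ and $\|a\|_H\le K$, and if $v_0\in\cC^{2+\beta}$, then the equation $\pa_tv=a(v''+v)+g$ has a unique solution in $E$ starting from $v_0$, and
\begin{equation}\label{schauder}
\|v\|_E\le c(K,\beta)\big(\|v_0\|_{\cC^{2+\beta}}+\|g\|_H\big).
\end{equation}

\begin{proposition}\label{local}
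Under Hypothesis~\ref{hyp}, there exist $\tau\in(0,\infty]$ and a solution of \eqref{eqp} on $[0,\tau)$ with the following properties.
\begin{enumerate}
\item[(i)] Any other solution agrees with it on their common interval of definition.
\item[(ii)] $\rho,\rho',\rho''$ are continuous on $[0,\tau)\times\TT$, and all the $\te$-derivatives of $\rho$ are continuous for $t>0$.
\item[(iii)] If $\tau<\infty$, then $\sup_{t<\tau}\big(\|\rho_t\|_{\cC^{1/2}}+\|1/\rho_t\|_\infty\big)=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
For two support functions $p,\wi p$ with difference $w=p-\wi p$, we have
\begin{equation}\label{diff}
V(p)-V(\wi p)=\rho\wi\rho\,(w''+w)+\int kw,\qquad
k:=\frac{2-\wi h\,(1/\rho+1/\wi\rho)}{\lambda}.
\end{equation}
For two solutions, the left hand side is $\pa_tw$. So on compact time intervals we have $\pa_t(w^2)\le K\max_\te w^2$ at the points where $w^2$ is maximal in $\te$, and the maximum principle gives (i).

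For existence, translate the curve so that it surrounds the origin. Given $q\in E$ starting from $p_0$, let $\Gamma q$ be the solution starting from $p_0$ of
\[
\pa_tv=\rho_0^2(v''+v)+V(q+b)-\rho_0^2(q''+q).
\]
A fixed point $q$ of $\Gamma$ provides the solution $p=q+b$. By \eqref{schauder}, there is an $R$ such that $\|\Gamma p_0-p_0\|_E\le R/2$ for all small $\delta$. Take $q,\wi q$ starting from $p_0$ in the ball of $E$ with center $p_0$ and radius $R$. For small $\delta$, the functions $q+b$ and $\wi q+b$ are support functions, and the associated $\rho,\wi\rho,k$ are bounded in $H$. By \eqref{diff}, the two source terms differ by
\[
(\rho\wi\rho-\rho_0^2)(w''+w)+\int kw,\qquad w=q-\wi q .
\]
The functions $\rho\wi\rho-\rho_0^2$, $w''+w$ and $w$ vanish at $t=0$, so this difference has norm $O(\delta^{\beta/2})\|w\|_E$ in $H$. Thus for small $\delta$, the map $\Gamma$ is a $1/2$-contraction of the ball into itself.

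This construction only uses $p_0\in\cC^{2+\beta}$, and $\delta$ depends only on upper bounds for $\|\rho_0\|_{\cC^\beta}$, $\|1/\rho_0\|_\infty$ and $\|b\|_{\cC^{\beta/2}([0,1])}$. Let $[0,\tau)$ be the maximal interval obtained by iterating it. If (iii) failed, restarting close to $\tau$ would extend the solution beyond $\tau$.

Finally, $v=(p(\cdot+\varepsilon)-p)/\varepsilon$ solves $\pa_tv=\rho\,\rho(\cdot+\varepsilon)(v''+v)$, since $b$ and $h$ cancel. By \eqref{schauder}, $p'$ is locally in $E$, and $\pa_tp'=\rho^2(p'''+p')$. In particular $\rho'$ is locally in $H$. Taking difference quotients once more, we find that $p''$ is locally in $E$, so that $\rho''$ is continuous. After multiplication by a cut-off in time vanishing near $0$, the argument can be repeated indefinitely. This proves (ii).
\end{proof}

From now on $b=\sqrt2B$. The solution up to time $t$ depends only on $(B_s)_{s\le t}$, and does so measurably, being built from Picard iterates. So $p$ is adapted and $\tau$ is a stopping time. By (ii) and (iii), $\tau$ is announced by the stopping times
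\[
\tau_j:=j\wedge\inf\{t:\|\rho_t\|_{\cC^2}+\|1/\rho_t\|_\infty\ge j\}.
\]

\subsection{Back to the curves}

\begin{definition}
A solution of \eqref{srcf} with lifetime $\zeta$ is an adapted family $(C(t,\cdot))_{t<\zeta}$ of regular $\cC^1$ parametrizations of simple closed $\cC^3$ curves, satisfying \eqref{srcf} for each $u$, and such that $C$, $\pa_uC$, $\rho$ and the arc-length derivative $\pa_s\rho$ are continuous in $(t,u)$.
\end{definition}

\begin{proposition}\label{curves}
Under Hypothesis~\ref{hyp}, Equation \eqref{srcf} has a solution on $[0,\tau)$ whose support function is $p$. Any solution with lifetime $\zeta$ agrees with it on $[0,\zeta\wedge\tau)$.
\end{proposition}

\begin{proof}
Let $X_t=p_t\nu+p_t'T$. The function $X_t-\sqrt2B_t\nu$ is $\cC^1$ in $(t,\te)$, with time derivative $(2h-\rho)\nu-\rho'T$. Let $\Theta_0(u)$ be the tangent angle of $C_0$ at $u$, and solve
\begin{equation}\label{ode}
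\pa_t\Theta_t=(\rho_t\rho_t')(\Theta_t).
\end{equation}
Each $\Theta_t$ is a $\cC^1$ diffeomorphism of $\TT$. Since $X'=T/\rho$, the tangential terms cancel in the differential of $C(t,u):=X_t(\Theta_t(u))$, and we get \eqref{srcf}.

Conversely, consider a solution $C$, as long as its curvature stays positive. Differentiating in $u$, by the stochastic Fubini theorem, we get
\[
d\,\pa_uC=\big([2h-\rho]\,dt+\sqrt2\,dB\big)\rho\,\pa_uC-(\pa_u\rho)\,\nu\,dt .
\]
The noise is parallel to $\pa_uC$, so the angle $\Theta$ of this vector satisfies $\pa_t\Theta=\pa_s\rho$. We also have $\pa_u\Theta=\rho|\pa_uC|>0$. For $P:=\langle C,\nu(\Theta)\rangle$ it follows that
\[
\pa_t(P-\sqrt2B)=2h-\rho+\langle C,T(\Theta)\rangle\,\pa_t\Theta,\qquad
\pa_uP=\langle C,T(\Theta)\rangle\,\pa_u\Theta .
\]
By the chain rule, the support function $P_t\circ\Theta_t^{-1}$ solves \eqref{eqp}. Hence it equals $p_t$, and $\Theta$ solves \eqref{ode}. As $\rho_t>0$ for $t<\tau$, the curvature of $C$ cannot vanish before $\zeta\wedge\tau$.
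\end{proof}

\begin{Remark}
For $0<\varepsilon<t<\tau$, Proposition~\ref{local}(ii) shows that $C(\varepsilon,u)\mapsto C(t,u)$ is a smooth diffeomorphism between smooth curves. So any further regularity in $u$ that the solution has at small times, as in \cite{CM,ACM}, persists up to $\tau$.
\end{Remark}

\section{Long time existence}\label{S3}

The main result is the following.

\begin{thm}\label{main}
Assume Hypothesis~\ref{hyp}, and that $C_0$ is invariant by a rotation of angle $2\pi/n$, with $n\ge3$. Then $\tau=\infty$ almost surely. In other words, the solution of \eqref{srcf} is defined, simple and strictly convex for all times.
\end{thm}

The reflections in two adjacent axes, among $n$ axes of symmetry, compose into a rotation of angle $2\pi/n$. So the case $n\ge7$ of Theorem~\ref{main} contains the theorem of \cite{ACM}.

Take the center of the rotation as origin. Then $p_0$ is $2\pi/n$-periodic, and by uniqueness so are $p_t$ and $\rho_t$ for all $t<\tau$.

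\subsection{Evolution of geometric quantities}\label{S31}

When $dY=a\,dt+g\,dB$ on $[0,\tau)$, with $a,g$ continuous and adapted and $Y_0$ deterministic, we call $a$ the \textbf{drift} of $Y$. We recall a standard fact.

\begin{lemma}\label{mart}
If $a\le0$, then almost surely on the event where $Y$ is bounded below, $Y$ is bounded on $[0,\tau)$ and $\int_0^\tau|a_t|\,dt<\infty$.
\end{lemma}

\begin{proof}
Fix $K>|Y_0|$ and stop when $Y$ reaches $-K$. Then $N_t:=K+Y_t+\int_0^t|a_s|\,ds$ is a nonnegative local martingale up to each $\tau_j$, so $\mathbb P(\sup_{t<\tau}N_t\ge L)\le N_0/L$. Let $L$, and then $K$, go to infinity.
\end{proof}

Applying $1+\pa_\te^2$ to \eqref{eqp}, and then It\^o's formula, we get
\begin{align}
d(1/\rho)&=(2h-\rho-\rho'')\,dt+\sqrt2\,dB,\label{eqr}\\
d\rho&=\rho^2(\rho''+3\rho-2h)\,dt-\sqrt2\,\rho^2\,dB.\label{eqrho}
\end{align}

\begin{lemma}\label{lemh}
Almost surely, $h$ is bounded on $[0,\tau)$, and for $t<\tau$,
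\begin{equation}\label{lower}
\frac1{\rho_t}\le\Big\|\frac1{\rho_0}\Big\|_\infty+\sqrt2B_t+2\int_0^th_s\,ds .
\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula for $\sigma=\int p$ and $\lambda=\frac12\int p(p+p'')$ gives
\[
d\sigma=\Big(4\pi h-\int\rho\Big)dt+2\sqrt2\pi\,dB,\qquad
d\lambda=2h\sigma\,dt+\sqrt2\sigma\,dB .
\]
Therefore $d(1/\lambda)=-\sqrt2\sigma\lambda^{-2}dB$, and the drift of $h=\sigma/\lambda$ is $-\lambda^{-1}\int\rho\le0$. As $h>0$, Lemma~\ref{mart} shows that $h$ is bounded.

By \eqref{eqr}, $w:=1/\rho_t-\sqrt2B_t-2\int_0^th_s\,ds$ satisfies $\pa_tw=-\rho-\rho''$. This is negative wherever $w$ is maximal in $\te$, because $\rho$ is minimal there. So the maximum of $w$ on $[0,t]\times\TT$ is attained at time $0$.
\end{proof}

We use the notations
\[
F:=\int(\rho')^2,\qquad I:=\int\rho^2(\rho')^2,\qquad J:=\int\rho^2(\rho'')^2,\qquad \mu:=\min\rho .
\]

\begin{lemma}\label{lemF}
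The drift of $F$ is at most $-2\,(J-13I+8\mu^2F)$.
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{eqrho},
\[
dF=-2\int\rho''\,d\rho+2\int\big((\rho^2)'\big)^2\,dt .
\]
(To justify it, mollify $\rho$ in $\te$ and pass to the limit up to time $\tau_j$, using Proposition~\ref{local}(ii).) After integrations by parts, the drift of $F$ is
\[
-2J-6\int\rho^3\rho''+4h\int\rho^2\rho''+8I\ =\ -2J+26I-8h\int\rho(\rho')^2 .
\]
It remains to use $\rho\ge\mu$ and $h\ge2\mu$, see \eqref{hrho}.
\end{proof}

\subsection{When there are at least five symmetries}\label{S32}

\begin{lemma}\label{key}
If $\rho\in\cC^2(\TT)$ is positive and $2\pi/n$-periodic, with $n\ge5$, then
\[
J-13I+8\mu^2F\ge0 .
\]
\end{lemma}

\begin{proof}
Let $g:=\rho^2-\mu^2$. By \eqref{wirt} and an integration by parts,
\[
\int g^2\le\frac{16}{n^2}\,I,\qquad \int g\rho\rho''=-3I+\mu^2F .
\]
Hence
\[
0\le\int(\rho\rho''+4g)^2\le J-\Big(24-\frac{256}{n^2}\Big)I+8\mu^2F,
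\]
and $24-256/25>13$.
\end{proof}

Lemmas~\ref{lemF}, \ref{key} and~\ref{mart} together give:

\begin{proposition}\label{super}
If $n\ge5$, then $F$ is a nonnegative local supermartingale on $[0,\tau)$. In particular it is almost surely bounded.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} for $n\ge5$]
By the Cauchy--Schwarz inequality and \eqref{hrho},
\begin{equation}\label{holder}
|\rho(\te_1)-\rho(\te_2)|\le\sqrt{F\,|\te_1-\te_2|},\qquad
\|\rho\|_\infty\le\frac h2+\sqrt{\pi F}.
\end{equation}
Since $F$ and $h$ are bounded, so is $\|\rho_t\|_{\cC^{1/2}}$. On $\{\tau<\infty\}$, $1/\rho$ is bounded too, by \eqref{lower}. According to Proposition~\ref{local}(iii), this event has probability zero.
\end{proof}

\subsection{When there are three or four symmetries}\label{S33}

\begin{proof}[Proof of Theorem~\ref{main} for $n=3,4$]
In view of the previous proof, it is enough to show that $F$ is almost surely bounded on $\{\tau<\infty\}$. By \eqref{eqrho}, \eqref{hrho} and \eqref{wirt}, the drift of the entropy $\Ent:=\int\log\rho$ is
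\[
-F+2\int\rho(\rho-h)\ \le\ -F+2\int(\rho-\mu)^2\ \le\ -\Big(1-\frac8{n^2}\Big)F\ \le\ -\frac F9 .
\]
On $\{\tau<\infty\}$, the entropy is bounded below by Lemma~\ref{lemh}, so Lemma~\ref{mart} yields $\int_0^\tau F_t\,dt<\infty$. By \eqref{holder}, the process $A_t:=26\int_0^t\|\rho_s\|_\infty^2\,ds$ is then bounded on this event. Now the drift of $F$ is at most $26I\le26\|\rho\|_\infty^2F$, by Lemma~\ref{lemF}. So the nonnegative process $e^{-A}F$ has a nonpositive drift, and it is bounded by Lemma~\ref{mart}.
\end{proof}

\section{The renormalized curvature flow (RCF)}\label{S4}

The RCF is Equation \eqref{srcf} without noise, $\pa_tC=(2h-\rho)\nu$. The other long time result of \cite{ACM} concerns this flow, and requires no symmetry.

\begin{thm}\label{det}
Let $C_0$ be a simple, closed, strictly convex curve of class $\cC^{2+\alpha}$. The RCF is defined, simple and strictly convex for all times. The ratio $Q:=\sigma^2/\lambda$ tends to $4\pi$, and is strictly decreasing unless $C_0$ is a circle. If $\ci(t)$ is the center of an inscribed circle of $C_t$, then $(C_t-\ci(t))/\sqrt{6t}$ converges to the unit circle in the Hausdorff metric.
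\end{thm}

\begin{proof}
The classical short time solution is continuous in $\cC^2$ at $t=0$ and smooth for $t>0$. Restarting from a small positive time, we may assume that $C_0$ is smooth, and apply Section~\ref{S2} with $b=0$. We have $\dot\lambda=2Q-2\pi$ and $\dot\sigma=4\pi h-\int\rho$, where $\int\rho\ge4\pi^2/\sigma$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{Q}
\dot Q\le-\frac2\lambda\,(Q-\pi)(Q-4\pi).
\end{equation}
As $Q\ge4\pi$, we get $Q\le Q_0$, $\lambda_0\le\lambda_t\le\lambda_0+2Q_0t$ and $h=\sqrt{Q/\lambda}\le h_0$.

Suppose that $\tau<\infty$, and put $a:=1/(4h_0)$. The inradius $\rai$ of a convex set is at least $\lambda/\sigma$, so $\rai\ge4a$ at all times. Choose $t_0<\tau$ with $\tau-t_0\le6a^2$, and take $\ci(t_0)$ as origin. At a positive minimum of $p_t$ we have $\rho\le1/p$, so $\pa_t(p^2)\ge-2$. It follows that $2a\le p\le\sigma$ on $[t_0,\tau)$. Now let $W:=\rho/(p-a)$. Where $W$ is maximal in $\te$ we have $\rho''\le Wp''$, that is, $\rho''+\rho\le W(1/\rho-a)$, and therefore
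\[
\pa_tW=\frac{\rho^2(\rho''+\rho-2h)}{p-a}+\frac{\rho(\rho-2h)}{(p-a)^2}\le W^2(2-a\rho).
\]
This is negative when $W>2/a^2$. So $W$ and $\rho$ are bounded. Then $F$ is bounded, because
\[
\dot F=-2J+6I-8h\int\rho(\rho')^2\le6\|\rho\|_\infty^2F,
\]
and $1/\rho$ is bounded by the proof of \eqref{lower}. With \eqref{holder}, this contradicts Proposition~\ref{local}(iii). Thus $\tau=\infty$.

If some $C_{t_1}$ is a circle, take its center as origin. Then $v=p'$ solves $\pa_tv=\rho^2(v''+v)$ and vanishes at time $t_1$. A smooth solution of a linear uniformly parabolic equation with smooth coefficients on $[0,t_1]\times\TT$ that vanishes at time $t_1$ vanishes identically \cite{LM}. So $C_0$ is a circle. In all other cases $Q>4\pi$ at all times, and $\dot Q<0$ by \eqref{Q}.

Since $\int_0^\infty dt/\lambda_t=\infty$, \eqref{Q} also gives $Q\to4\pi$, whence $\lambda_t\sim6\pi t$. Let $\rao$ be the circumradius. Bonnesen's inequality $\pi^2(\rao-\rai)^2\le\sigma^2-4\pi\lambda$ (see \cite{Os}), together with $\rai\le\sqrt{\lambda/\pi}\le\rao$, shows that both radii are equivalent to $\sqrt{6t}$. Finally, $C_t$ surrounds $\ci(t)$ and lies in the annulus with this center and with radii $\rai$ and $2\rao-\rai$. The convergence follows.
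\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} M.~Arnaudon, K.~Coulibaly-Pasquier and L.~Miclo,
\emph{The stochastic renormalized curvature flow for planar convex sets},
Electron. J. Probab. \textbf{29} (2024), no.~183, 1--43; arXiv:2303.07921.

\bibitem{ACM2} M.~Arnaudon, K.~Coulibaly-Pasquier and L.~Miclo,
\emph{Couplings of Brownian motions with set-valued dual processes on Riemannian manifolds},
J. \'Ec. polytech. Math. \textbf{11} (2024), 473--522.

\bibitem{CM} K.~Coulibaly-Pasquier and L.~Miclo,
\emph{On the evolution by duality of domains on manifolds},
M\'em. Soc. Math. Fr. \textbf{171} (2021).

\bibitem{DLN} N.~Dirr, S.~Luckhaus and M.~Novaga,
\emph{A stochastic selection principle in case of fattening for curvature flow},
Calc. Var. Partial Differential Equations \textbf{13} (2001), 405--425.

\bibitem{Fu} T.~Funaki,
\emph{Singular limit for stochastic reaction-diffusion equation and generation of random interfaces},
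Acta Math. Sin. (Engl. Ser.) \textbf{15} (1999), 407--438.

\bibitem{GH} M.~Gage and R.~S.~Hamilton,
\emph{The heat equation shrinking convex plane curves},
J. Differential Geom. \textbf{23} (1986), 69--96.

\bibitem{Gr} M.~A.~Grayson,
\emph{The heat equation shrinks embedded plane curves to round points},
J. Differential Geom. \textbf{26} (1987), 285--314.

\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva,
\emph{Linear and quasilinear equations of parabolic type},
Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{LM} J.-L.~Lions and B.~Malgrange,
\emph{Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques},
Math. Scand. \textbf{8} (1960), 277--286.

\bibitem{Os} R.~Osserman,
\emph{Bonnesen-style isoperimetric inequalities},
Amer. Math. Monthly \textbf{86} (1979), 1--29.

\bibitem{TW} D.-H.~Tsai and X.-L.~Wang,
\emph{On area-preserving and length-preserving nonlocal flow of convex closed plane curves},
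arXiv:1408.1805.

\bibitem{Tso} K.~Tso,
\emph{Deforming a hypersurface by its Gauss--Kronecker curvature},
Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\end{thebibliography}

\end{document}
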